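\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cb}{c_2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\M}{M}

\title{Subgraph complementation and vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cb(G)$ be the least number of complementations of induced subgraphs which remove every edge of a graph $G$. This number is within one of the minimum rank of $G$ over $\F_2$, and both can be approximated within a factor of $2$ in polynomial time. We show that the factor $2$ is optimal under the Unique Games Conjecture, unless $\NP\subseteq\BPP$. The reason is that minimum rank encodes the vertex cover number $\tau$ with almost no loss. From any graph $F$ and any fixed $\delta>0$ we construct, in randomized polynomial time, a graph $G$ and an integer $t$ with $|\cb(G)-t\tau(F)|\leq\delta t$. Assuming only that $\NP\not\subseteq\BPP$, it follows that $\cb(G)$ cannot be approximated within $\sqrt2-\varepsilon$, and that the maximum nullity of an $n$-vertex graph over $\F_2$ cannot be approximated within $n^{1/2-\varepsilon}$. Furthermore, the lower bounds for $\cb$ hold for the subgraph complementation distance to every infinite hereditary class which omits a bipartite graph, a co-bipartite graph, and a split graph. Finally, we prove them for the problem of minimizing the rank of a symmetric matrix by changing its diagonal, over every finite field and over the reals, including minimum rank factor analysis.
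\end{abstract}

\section{Introduction}

A {\em subgraph complementation} chooses a set of vertices of a graph and exchanges the edges and non-edges inside it. Any graph can be turned into any other graph on the same vertices by a sequence of these operations, and one would like to find a short sequence. The basic case is that in which the target has no edges. The length of a shortest sequence is then the {\em subgraph complementation number} $\cb(G)$ of Buchanan, Purcell, and Rombach~\cite{BPR}. The same invariant is the least dimension of a faithful orthogonal representation of $G$ over $\F_2$, and it has also been studied as the Boolean dimension of $G$~\cite{PST}. In this paper we ask how well it can be computed.

The question is one of linear algebra. Let $\mr(G,\F_2)$ be the least rank of a binary matrix obtained from the adjacency matrix of $G$ by changing its diagonal. It is shown in \cite[Corollary~4.7]{BPR} that
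\begin{equation}\label{eq:sandwich}
\mr(G,\F_2)\leq\cb(G)\leq\mr(G,\F_2)+1.
\end{equation}
Binary matrices with a free diagonal also arise in the study of graphs on surfaces; see the survey~\cite{survey}. In that setting, Kogan~\cite{Kogan} gave a polynomial-time algorithm which approximates the least rank within a factor of $2$.

Several related problems are known to be hard to solve exactly. Peeters~\cite{Peeters} treated low-rank completion over finite fields when off-diagonal entries are also free. Tun\c{c}el, Vavasis, and Zhou~\cite{TVZ} treated the decomposition of a real matrix into a diagonal matrix and a positive semidefinite matrix of low rank. Closest to our work, Grier, Pashayan, and Schaeffer~\cite{GPS}, in a study of stabilizer states, use edge gadgets to relate the largest nullity of an induced subgraph to the independence number. We know of no earlier argument showing that Kogan's factor cannot be improved. A difficulty is that auxiliary vertices add to the rank on both sides of a gap, and so reduce the ratio that a reduction can achieve.

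Our reduction has no auxiliary vertices. Let $\tau(F)$ denote the vertex cover number of a graph $F$. We replace each vertex of $F$ by $t$ copies, keep each edge of the resulting graph with probability $1/2$, add the identity to the adjacency matrix, and invert, after correcting a few diagonal entries if necessary. The off-diagonal entries of the inverse define a graph $G$. The bound $\cb(F)\leq2\tau(F)$ of \cite[Theorem~3.5]{BPR} can be far from equality, but Theorem~\ref{thm:main} shows that this new graph satisfies
\begin{equation}\label{eq:main}
|\cb(G)-t\tau(F)|\leq\delta t
\end{equation}
with probability at least $3/4$, once $t\geq12|V(F)|^2/\delta^2$. Thus, up to randomization, every lower bound on the constant approximation ratios attainable for vertex cover holds for $\cb$ and for minimum rank over $\F_2$. In particular, the Unique Games Conjecture implies that their approximation threshold is exactly $2$, provided that $\NP\not\subseteq\BPP$.

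The operation of subgraph complementation comes from structural graph theory~\cite{KLM}, where the target is a class of graphs rather than a single graph. Fomin, Golovach, Str{\o}mme, and Thilikos~\cite{FGST} studied, class by class, the problem of reaching the target in one step. When the number of steps is to be minimized, our construction handles a large family of targets at once. It includes the forests, the planar graphs, the cographs, and the interval graphs.

The paper is arranged as follows. Section~\ref{sec:def} fixes notation and states the hardness results that we quote. Section~\ref{sec:upper} adapts Kogan's algorithm to subgraph complementation. In Section~\ref{sec:minrank}, we prove~\eqref{eq:main} and deduce the lower bounds for $\cb$, minimum rank, and maximum nullity. Section~\ref{sec:classes} concerns the distance to a hereditary class, and Section~\ref{sec:fields} concerns other fields.

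\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple, and a graph is {\em empty} if it has no edges. The independence number of $F$ is $\alpha(F)$, so that $\alpha(F)+\tau(F)=|V(F)|$. For graphs $G$ and $H$ on the same vertices, $G\triangle H$ has as its edges the pairs which are edges of exactly one of them. A {\em subgraph complementation system} for $G$ is a collection of vertex sets whose successive complementation turns the empty graph into $G$. A class of graphs is {\em hereditary} if it is closed under isomorphism and vertex deletion.

A symmetric matrix over $\F_2$ {\em fits} $G$ if it agrees with the adjacency matrix of $G$ off the diagonal. The least rank of such a matrix is $\mr(G,\F_2)$, and the {\em maximum nullity} of $G$ is $\M(G,\F_2)=|V(G)|-\mr(G,\F_2)$. For a set $Z$ of indices, $y_Z$ is the restriction of a vector $y$ to $Z$, and $C[Z]$ is the principal submatrix of $C$ on $Z$. The standard basis vectors are denoted by $e_v$. Logarithms are to base $2$.

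A {\em $\beta$-approximation algorithm} for a parameter is a polynomial-time algorithm, possibly randomized, which with probability at least $2/3$ returns a number between the value of the parameter and $\beta$ times that value. Our lower bounds therefore apply even to algorithms which do not produce a solution. The success probability can be raised to any constant below $1$ by taking a median of several runs. We use the following results.

\begin{thm}\label{thm:known}
Let $\varepsilon>0$. For graphs $F$ on $N$ vertices, it is $\NP$-hard to approximate
\begin{enumerate}[i.]
\item $\tau(F)$ within $\sqrt2-\varepsilon$ {\rm\cite{KMS}};
\item $\tau(F)$ within $2-\varepsilon$, if the Unique Games Conjecture of {\rm\cite{Khot}} holds {\rm\cite{KR}};
\item $\alpha(F)$ within $N^{1-\varepsilon}$ {\rm\cite{Hastad,Zuckerman}}.
\end{enumerate}
\end{thm}

\section{An upper bound}\label{sec:upper}

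A factorization $A=XX^T$ of a matrix which fits $G$ gives a subgraph complementation system for $G$, namely the supports of the columns of $X$. Lempel~\cite{Lempel} showed how to find, in polynomial time, such a factorization with $\rank(A)$ columns if $A$ has a nonzero diagonal entry, and with at most $\rank(A)+1$ columns otherwise; see also \cite[Proposition~4.5 and Theorem~4.6]{BPR}. The next theorem is due to Kogan~\cite{Kogan}, apart from the last paragraph of the proof, which removes the extra column.

\begin{thm}\label{thm:upper}
Given a graph $G$, one can find in deterministic polynomial time a subgraph complementation system for $G$ with at most $2\mr(G,\F_2)$ sets.
\end{thm}

\begin{proof}
Let $G$ have $n$ vertices, and let $A^*$ be a matrix of rank $k=\mr(G,\F_2)$ which fits $G$. We may assume that $k\geq1$. Choosing diagonal entries one at a time so that each leading principal minor is $1$, we find an invertible matrix $A_0$ which fits $G$. Let $A=A_0+I$. The diagonal matrix $A_0+A^*$ has rank at least $n-k$, so $A+A^*$ has at most $k$ nonzero entries. Hence $\rank(A)\leq2k$, and we are done if $A$ has a nonzero diagonal entry.

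Suppose that the diagonal of $A$ is zero. It suffices to show that $\rank(A)\leq2k-1$, which is clear if $A=A^*$. Otherwise, let $v$ be a position at which their diagonals differ, and let $A'=A+e_ve_v^T$. Then $\rank(A')\leq k+(k-1)$. If $A'x=0$, then $0=x^TA'x=x_v^2$, and so $Ax=0$. Therefore $\rank(A)\leq\rank(A')\leq2k-1$.
\end{proof}

By~\eqref{eq:sandwich}, this is a $2$-approximation algorithm for both $\cb(G)$ and $\mr(G,\F_2)$.

\begin{ex}
For $G=K_2$, the algorithm finds $A_0=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $A=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. On a matching with $m$ edges it therefore uses $2m$ sets, where $m$ are enough. The algorithm is easy to improve on this example. We will see that it is hard to improve in general.
\end{ex}

\section{Minimum rank and vertex cover}\label{sec:minrank}

For the rest of the paper, $F$ is a graph on $N$ vertices, $\alpha=\alpha(F)$, and $\tau=\tau(F)$. Given a positive integer $t$, let
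\[V=V(F)\times\{1,\ldots,t\}\qquad\text{and}\qquad n=|V|=Nt.\]
The {\em block} of $u\in V(F)$ is $\{u\}\times\{1,\ldots,t\}$. A pair $\{(u,i),(v,j)\}$ is {\em free} if $uv\in E(F)$, and $e(Z)$ denotes the number of free pairs in a set $Z\subseteq V$. We let $B$ be the random symmetric matrix indexed by $V$ whose entries at the free pairs are independent and uniform in $\{0,1\}$, and whose other entries are $0$.

\subsection{Kernels}

The two lemmas of this subsection hold over any field $\F$. For symmetric matrices $C$ and $E$ indexed by $V$, define
\[Y(C,E)=\{y\in\F^V\mid y=ECy\}.\]
If $C$ is invertible, then $y\mapsto Cy$ maps $Y(C,E)$ bijectively onto the kernel of $C^{-1}-E$. Thus,
\begin{equation}\label{eq:nullity}
\rank(C^{-1}-E)=n-\dim Y(C,E).
\end{equation}
Passing to the inverse in order to change the meaning of a diagonal entry is a familiar device from the theory of isotropic systems~\cite{Bouchet}. Here it allows $E$ to select a principal submatrix of $C$, as the following example shows.

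\begin{ex}\label{ex:independent}
Suppose that $C$ is invertible and that $C[Z]$ is an invertible diagonal matrix. Let $E$ be the diagonal matrix with $E[Z]=C[Z]^{-1}$ and zeros elsewhere. Every vector $y$ supported on $Z$ satisfies $ECy=y$, so $\rank(C^{-1}-E)\leq n-|Z|$. In this way an independent set in the graph of $C$ lowers the minimum rank of the graph of $C^{-1}$.
\end{ex}

We will show that, when $C$ is random, no choice of $E$ does much better. Call a set $Z\subseteq V$ {\em open} for $(C,E)$ if the restriction $y\mapsto y_Z$ maps $Y(C,E)$ onto $\F^Z$. There is always an open set of size $\dim Y(C,E)$, given by the pivot columns of a basis. The key point is that the entries of $C$ inside an open set are determined by $E$ and the remaining entries.

\begin{lemma}\label{lem:unique}
Let $C$, $C'$, and $E$ be symmetric, and suppose that $C$ and $C'$ agree outside $Z\times Z$. If $Z$ is open for both $(C,E)$ and $(C',E)$, then $C=C'$.
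\end{lemma}

\begin{proof}
Let $y\in Y(C,E)$ and $y'\in Y(C',E)$. By symmetry,
\[y'^TC'y=(C'y')^TE(Cy)=(EC'y')^TCy=y'^TCy.\]
Hence $y_Z'^T(C'-C)[Z]\,y_Z=0$. Since $y_Z$ and $y'_Z$ are arbitrary, $C'[Z]=C[Z]$.
\end{proof}

It follows that a set with many free pairs is very unlikely to be open. A set with few free pairs cannot be much larger than the union of the blocks of a maximum independent set.

\begin{lemma}\label{lem:turan}
If $Z\subseteq V$ and $e(Z)<\lambda$, then $|Z|<t\alpha+\sqrt{2\alpha\lambda}$.
\end{lemma}

\begin{proof}
Let $d=|Z|$. Join two elements of $Z$ if they form a free pair or lie in the same block. This graph has independence number at most $\alpha$, so by Tur\'an's theorem it has at least $d^2/(2\alpha)-d/2$ edges. At most $d(t-1)/2$ of them lie inside blocks. Therefore $2e(Z)\geq d(d-t\alpha)/\alpha$. If $d\geq t\alpha+\sqrt{2\alpha\lambda}$, the right side is at least $2\lambda$, a contradiction.
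\end{proof}

\subsection{The construction}

We now work over $\F_2$. To apply Example~\ref{ex:independent}, we would like to take $C=B+I$. This matrix may be singular, but its nullity is small compared with $n$ when $t$ is large.

\begin{lemma}\label{lem:corank}
With probability at least $7/8$, the nullity of $B+I$ is at most $2N+3$.
\end{lemma}

\begin{proof}
For $x\in\F_2^V$, write $x_u\in\F_2^t$ for its restriction to the block of $u$, and let $T=\{u\mid x_u\neq0\}$. If some $u\in T$ has no neighbor in $T$, then $((B+I)x)_u=x_u\neq0$, so $x$ is not in the kernel.

Suppose that every vertex of $T$ has a neighbor in $T$. Consider the linear map which sends the free entries of $B$ to $((Bx)_u)_{u\in T}$, and let $z=(z_u)_{u\in T}$ be orthogonal to its image. For each edge $uv$ of $F[T]$, the coefficients of the free entries between the blocks of $u$ and $v$ in $z^TBx$ must vanish. That is,
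\[z_ux_v^T+x_uz_v^T=0.\]
Since $x_v\neq0$, we have $z_u\in\{0,x_u\}$. This holds for every $u\in T$, so there are at most $2^{|T|}$ such vectors $z$, and the image has dimension at least $(t-1)|T|$. Consequently, $Bx=x$ with probability at most $2^{-(t-1)|T|}$.

At most $2^{t|T|}$ vectors $x$ give the set $T$. The expected size of the kernel of $B+I$ is thus at most $\sum_{T\subseteq V(F)}2^{|T|}=3^N$, and Markov's inequality completes the proof.
\end{proof}

If a symmetric matrix $C$ has a kernel vector $x$ with $x_v\neq0$, then $e_v$ lies outside both its row space and its column space, and so $\rank(C+e_ve_v^T)=\rank(C)+1$. Hence, if $B+I$ has nullity $k$, we can find in polynomial time a set $K$ of $k$ diagonal entries whose change from $1$ to $0$ produces an invertible matrix $C$. We define $G(F,t)$ to be the graph on $V$ which $C^{-1}$ fits.

The next theorem bounds the minimum rank of $G(F,t)$ from both sides. The lower bound survives any modification of the graph chosen from a prescribed family which is not too large. We will use this in Section~\ref{sec:classes}.

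\begin{thm}\label{thm:technical}
Let $\mathscr{H}$ be a set of graphs on $V$ with $|\mathscr{H}|\geq1$, and let
\[\lambda=\log|\mathscr{H}|+3n+3.\]
With probability at least $3/4$, the graph $G=G(F,t)$ satisfies both of the following.
\begin{enumerate}[i.]
\item $\mr(G,\F_2)\leq t\tau+2N+3$;
\item $\mr(G\triangle H,\F_2)>t\tau-\sqrt{2\alpha\lambda}$ for every $H\in\mathscr{H}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z$ be the union of the blocks of a maximum independent set of $F$, with the elements of $K$ removed. Then $C[Z]$ is an identity matrix. By Example~\ref{ex:independent}, some matrix which fits $G$ has rank at most
\[n-|Z|\leq n-t\alpha+|K|=t\tau+|K|.\]
By Lemma~\ref{lem:corank}, {\em i.} holds with probability at least $7/8$.

For {\em ii.}, fix a matrix $E$ which fits a member of $\mathscr{H}$, a diagonal matrix $D$, and a set $Z\subseteq V$. Condition on the entries of $B$ outside $Z\times Z$. There are $2^{e(Z)}$ equally likely choices for $B[Z]$, and by Lemma~\ref{lem:unique}, at most one of them makes $Z$ open for $(B+D,E)$. There are at most $2^{3n}|\mathscr{H}|=2^{\lambda}/8$ triples $(E,D,Z)$. Thus, with probability at least $7/8$, every triple for which $Z$ is open for $(B+D,E)$ has $e(Z)<\lambda$.

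Assume that this event occurs. The matrix $C$ has the form $B+D$, and every matrix which fits $G\triangle H$ has the form $C^{-1}-E$, where $E$ fits $H$. Choose an open set $Z$ for $(C,E)$ of size $\dim Y(C,E)$. Then $e(Z)<\lambda$, and by~\eqref{eq:nullity} and Lemma~\ref{lem:turan},
\[\rank(C^{-1}-E)=n-|Z|>t\tau-\sqrt{2\alpha\lambda},\]
as desired.
\end{proof}

\subsection{Hardness of approximation}

When $\mathscr{H}$ consists of the empty graph alone, we have $\lambda\leq6n$. Theorem~\ref{thm:technical} and~\eqref{eq:sandwich} then give
\begin{equation}\label{eq:empty}
t\tau-\sqrt{12\alpha n}\;\leq\;\mr(G,\F_2)\;\leq\;\cb(G)\;\leq\;t\tau+2N+4
\end{equation}
with probability at least $3/4$.

\begin{thm}\label{thm:main}
Let $0<\delta\leq1$ and $t\geq12N^2/\delta^2$. The graph $G=G(F,t)$ can be constructed in time polynomial in $Nt$, and with probability at least $3/4$, both $\mr(G,\F_2)$ and $\cb(G)$ differ from $t\tau(F)$ by at most $\delta t$.
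\end{thm}

\begin{proof}
The construction requires only Gaussian elimination. In~\eqref{eq:empty}, we have $\sqrt{12\alpha n}\leq N\sqrt{12t}\leq\delta t$ and $2N+4\leq6N\leq\delta t$.
\end{proof}

For $\delta<1/2$, one recovers $\tau(F)$ exactly by rounding $\cb(G)/t$. More to the point, approximation ratios are preserved.

\begin{cor}\label{cor:threshold}
Let $\varepsilon>0$, and suppose that $\NP\not\subseteq\BPP$.
\begin{enumerate}[i.]
\item Neither $\cb(G)$ nor $\mr(G,\F_2)$ has a $(\sqrt2-\varepsilon)$-approximation algorithm.
\item If the Unique Games Conjecture holds, then neither has a $(2-\varepsilon)$-approximation algorithm, and the ratio in Theorem~\ref{thm:upper} is optimal.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that one of the two parameters has a $\beta$-approximation algorithm, and raise its success probability to $0.99$. Fix $0<\delta<1$. Given a graph $F$ with at least one edge, let $t=\lceil12N^2/\delta^2\rceil$ and run the algorithm on $G(F,t)$. Since $\tau\geq1$, Theorem~\ref{thm:main} shows that its output $a$ satisfies
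\[(1-\delta)t\tau\leq a\leq\beta(1+\delta)t\tau\]
with probability at least $0.74$. Returning $a/((1-\delta)t)$ approximates $\tau$ within $\beta(1+\delta)/(1-\delta)$. As $\delta$ can be arbitrarily small, the result follows from Theorem~\ref{thm:known}.
\end{proof}

The nullity behaves like the independence number, and it is correspondingly harder to approximate.

\begin{cor}\label{cor:nullity}
Let $\varepsilon>0$. Unless $\NP\subseteq\BPP$, there is no $n^{1/2-\varepsilon}$-approximation algorithm for $\M(G,\F_2)$ on graphs with $n$ vertices.
\end{cor}

\begin{proof}
Take $t=12N$, so that $n=12N^2$. Then $\sqrt{12\alpha n}=t\sqrt\alpha\leq t\alpha$ and $2N+4\leq t\alpha/2$. By~\eqref{eq:empty}, with probability at least $3/4$,
\[t\alpha/2\leq\M(G(F,t),\F_2)\leq2t\alpha.\]
An $n^{1/2-\varepsilon}$-approximation of the nullity thus approximates $\alpha$ within $O(N^{1-2\varepsilon})$, and Theorem~\ref{thm:known} applies.
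\end{proof}

\section{Distance to a hereditary class}\label{sec:classes}

For a class of graphs $\mathscr{G}$, let $\cb(G,\mathscr{G})$ be the least number of subgraph complementations which turn $G$ into a member of $\mathscr{G}$. Equivalently,
\[\cb(G,\mathscr{G})=\min\{\cb(G\triangle H)\mid H\in\mathscr{G},\ V(H)=V(G)\}.\]
We call $\mathscr{G}$ {\em thin} if there is a constant $c>0$ such that, for all large $n$, at most $2^{n^{2-c}}$ graphs on a given set of $n$ vertices belong to $\mathscr{G}$. For hereditary classes, this condition has a structural form, which is the case of colouring number $1$ in a theorem of Alon, Balogh, Bollob\'as, and Morris.

\begin{thm}\label{thm:abbm}{\rm\cite{ABBM}}
A hereditary class is thin if it omits at least one bipartite graph, at least one co-bipartite graph, and at least one split graph.
\end{thm}

We show that a thin target is of almost no help on the graphs $G(F,t)$.

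\begin{thm}\label{thm:classes}
Let $\mathscr{G}$ be a thin class which contains all empty graphs or all complete graphs, and let $\delta>0$. For some $t$ bounded by a polynomial in $N$, and depending only on $N$, $\delta$, and $\mathscr{G}$, we have
\[|\cb(G(F,t),\mathscr{G})-t\tau(F)|\leq\delta t\]
with probability at least $3/4$.
\end{thm}

\begin{proof}
Let $c$ and $n_0$ be such that the bound in the definition of a thin class holds for all $n\geq n_0$. We may assume that $c\leq1$ and that $1/c$ is an integer. Let
\[t=\left\lceil\max\left\{n_0,\ \frac{2N+5}{\delta},\ \left(\frac{14N^3}{\delta^2}\right)^{1/c}\right\}\right\rceil,\]
let $G=G(F,t)$, and apply Theorem~\ref{thm:technical} to the set $\mathscr{H}$ of members of $\mathscr{G}$ with vertex set $V$. Assume that both of its conclusions hold.

An empty graph can be made complete in one step. Therefore, by~\eqref{eq:sandwich},
\[\cb(G,\mathscr{G})\leq\cb(G)+1\leq t\tau+2N+5\leq t\tau+\delta t.\]
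On the other hand, $\lambda\leq7n^{2-c}$, and so $2\alpha\lambda\leq14N^3t^{2-c}\leq\delta^2t^2$. For every $H\in\mathscr{H}$, it follows that
\[\cb(G\triangle H)\geq\mr(G\triangle H,\F_2)>t\tau-\delta t.\qedhere\]
\end{proof}

By Ramsey's theorem, an infinite hereditary class contains all empty graphs or all complete graphs. Combining Theorems~\ref{thm:abbm} and~\ref{thm:classes} with the proof of Corollary~\ref{cor:threshold}, we obtain the following.

\begin{cor}\label{cor:classes}
Let $\mathscr{G}$ be an infinite hereditary class which omits a bipartite graph, a co-bipartite graph, and a split graph, and let $\varepsilon>0$. Unless $\NP\subseteq\BPP$, the parameter $\cb(G,\mathscr{G})$ has no $(\sqrt2-\varepsilon)$-approximation algorithm, and, if the Unique Games Conjecture holds, it has no $(2-\varepsilon)$-approximation algorithm.
\end{cor}

We do not claim that the factor $2$ can be attained for these classes in general. Our method also says nothing about targets such as the bipartite graphs, which have too many members for the union bound in Theorem~\ref{thm:technical}. By analogy with the theorem of Lewis and Yannakakis on vertex deletion~\cite{LY}, we propose the following.

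\begin{conj}
For every infinite hereditary class $\mathscr{G}$ other than the class of all graphs, computing $\cb(G,\mathscr{G})$ is $\NP$-hard.
\end{conj}

\section{Other fields}\label{sec:fields}

For a symmetric matrix $A$ over a field $\F$, let $\dr(A)$ be the least rank of $A-E$, where $E$ ranges over the diagonal matrices over $\F$. Over $\F_2$, this is the minimum rank of the graph which $A$ fits. Over larger fields it is a different parameter from the minimum rank of a graph, since the off-diagonal entries are prescribed. For a real positive definite matrix $A$, let $\dr_+(A)$ be the same minimum, restricted to those $E$ for which both $E$ and $A-E$ are positive semidefinite. Computing $\dr_+(A)$ is the problem of {\em minimum rank factor analysis}: it asks for the fewest common factors which explain the covariance matrix $A$. Clearly $\dr(A)\leq\dr_+(A)$.

We keep the random matrix $B$, now reading its entries $0$ and $1$ in $\F$. When $\F$ is infinite, we cannot take a union bound over $E$. We count zero patterns instead. The {\em zero pattern} of a list of polynomials at a point is the set of indices of those which vanish there.

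\begin{thm}\label{thm:rbg}{\rm\cite{RBG}}
Over any field, a list of $m$ polynomials of degree at most $d$ in $n$ variables has at most $\binom{md+n}{n}$ zero patterns.
\end{thm}

The following lemma takes the place of Lemma~\ref{lem:unique}.

\begin{lemma}\label{lem:count}
Fix a diagonal matrix $D$, a set $Z\subseteq V$, and the entries of $B$ outside $Z\times Z$. At most $(2n)^{3n}$ choices of $B[Z]$ make $Z$ open for $(B+D,E)$ for some diagonal matrix $E$.
\end{lemma}

\begin{proof}
Write $C=B+D=C_0+B_Z$, where $B_Z$ agrees with $B$ on $Z\times Z$ and is zero elsewhere. The matrix $C_0$ is fixed. For $j\in Z$, consider the system
\begin{equation}\label{eq:system}
y=E(C_0y+w),\qquad y_Z=(e_j)_Z,
\end{equation}
in which $w$ is supported on $Z$. Its $n$ unknowns are the entries of $y$ outside $Z$ and the entries of $w$ in $Z$. It can be written as $L(E)u=b_j(E)$, where the entries of $L$ and $b_j$ are polynomials of degree at most $1$ in the diagonal entries of $E$. These polynomials do not depend on $B[Z]$.

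Suppose that $Z$ is open for $(C,E)$. Taking $y\in Y(C,E)$ with $y_Z=(e_j)_Z$, we see that~\eqref{eq:system} has a solution with $w=B_Ze_j$. We claim that every solution has this value of $w$. Indeed, the difference $(y,w)$ of two solutions satisfies $y_Z=0$, and hence $y=E(Cy+w)$. For every $y'\in Y(C,E)$,
\[y'^TCy=(Cy')^TE(Cy+w)=y'^T(Cy+w).\]
Thus $y'^Tw=0$, and $w=0$ because $y'_Z$ is arbitrary.

Choose sets $P$ of rows and $Q$ of columns which index a largest nonsingular submatrix of $L(E)$. Each system~\eqref{eq:system} has a solution supported on $Q$, given by Cramer's rule applied to the rows in $P$. It follows that, for $i,j\in Z$, the $(i,j)$ entry of $B$ is zero if and only if $\Delta_{ij}(E)=0$. Here $\Delta_{ij}$ is the numerator in Cramer's rule for the unknown $w_i$, or the zero polynomial if that unknown is not in $Q$. These are at most $n^2$ polynomials of degree at most $n$, and they depend only on $C_0$, $Z$, $P$, and $Q$. Since the entries of $B$ are $0$ or $1$, the matrix $B[Z]$ is determined by $P$, $Q$, and a zero pattern. By Theorem~\ref{thm:rbg}, the number of possibilities is at most
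\[4^n\binom{n^3+n}{n}\leq4^n(n^3+1)^n\leq(2n)^{3n}.\qedhere\]
\end{proof}

Suppose that $|\F|\geq3$, and fix $\theta\in\F\setminus\{0,1\}$. We choose a diagonal matrix $D$ with entries in $\{1,\theta\}$, one entry at a time, so that every leading principal minor of $C=B+D$ is nonzero. This is possible because at each step at most one value makes the new minor vanish. When $\F=\R$, we instead take $D=nI$, which makes $C$ diagonally dominant and hence positive definite. In either case, let $A=C^{-1}$.

\begin{thm}\label{thm:fields}
Let $\lambda=3n\log(2n)+2n+3$. With probability at least $7/8$,
\[t\tau-\sqrt{2\alpha\lambda}<\dr(A)\leq t\tau.\]
If $\F=\R$, the same bounds hold for $\dr_+(A)$.
\end{thm}

\begin{proof}
Let $Z$ be the union of the blocks of a maximum independent set of $F$. Then $C[Z]=D[Z]$ is an invertible diagonal matrix, and the matrix $E$ of Example~\ref{ex:independent} gives $\rank(A-E)\leq t\tau$. If $\F=\R$, then $E$ is positive semidefinite. So is $A-E$, since for every $x$,
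\[x^TAx=\max_y\,(2x^Ty-y^TCy)\geq\max_{y\text{ supported on }Z}(2x^Ty-y^TCy)=x^TEx.\]
This proves the upper bounds.

There are at most $2^n$ possible matrices $D$ and $2^n$ sets $Z$. By Lemma~\ref{lem:count}, the probability that some set $Z$ with $e(Z)\geq\lambda$ is open for $(B+D,E)$, for some such $D$ and some diagonal $E$, is at most $4^n(2n)^{3n}2^{-\lambda}=1/8$. If there is no such set, then~\eqref{eq:nullity} and Lemma~\ref{lem:turan} give the lower bound, as in the proof of Theorem~\ref{thm:technical}.
\end{proof}

We have $\sqrt{2\alpha\lambda}=O(N\sqrt{t\log(2Nt)})$. For fixed $\delta>0$, this is at most $\delta t$ when $t$ is a sufficiently large constant multiple of $N^3$. The matrix $A$ can be computed in polynomial time over a fixed finite field, and also over $\R$, where its entries are rational. The proof of Corollary~\ref{cor:threshold} now gives our last result.

\begin{cor}\label{cor:fields}
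Let $\varepsilon>0$, and consider $\dr(A)$ over any fixed finite field, or $\dr(A)$ or $\dr_+(A)$ over $\R$ for rational input matrices. Unless $\NP\subseteq\BPP$, none of these parameters has a $(\sqrt2-\varepsilon)$-approximation algorithm, and, if the Unique Games Conjecture holds, none has a $(2-\varepsilon)$-approximation algorithm.
\end{cor}

All of our reductions are randomized, and we do not know an explicit matrix which can replace $B$. One that satisfied the conclusions of Theorem~\ref{thm:technical} would allow the hypothesis $\NP\not\subseteq\BPP$ in Corollary~\ref{cor:threshold} to be weakened to $\mathsf{P}\neq\NP$ for deterministic algorithms.

\end{document}
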